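\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BE{\mathbb E}
\def\BT{\mathbb T}
\def\calT{\mathcal T}
\def\calF{\mathcal F}
\def\ID{I_{\Delta}}
\def\JD{J_{\Delta}}
\def\IFKB{I^{\mathrm{FKB}}}
\def\TV{\mathrm{TV}}
\def\U{\mathrm{U}}
\def\Tet{\mathrm{Tet}}
\def\Ss{\Sigma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{A direct proof that the FKB invariant is the 3D-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and van der Veen proved that the $q$-series of Frohman and
Kania-Bartoszynska equals the 3D-index. We derive this directly from the two
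definitions. Once its $6j$-symbols are expanded, the Turaev--Viro sum runs
over solutions of Haken's matching equations, and its limit can be taken term
by term. One telescoping sum turns the result into the 3D-index.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

Let $M$ be a compact oriented 3-manifold bounded by $r\geq 1$ tori, and let
$\calT$ be an ideal triangulation of $M$ with $t$ tetrahedra. One calls $\calT$
\emph{1-efficient} if the vertex-linking tori are its only connected, closed,
embedded normal surfaces of nonnegative Euler characteristic.

For $|q|<1$ the state sum of Turaev and Viro~\cite{TV} has infinitely many
terms. Frohman and Kania-Bartoszynska~\cite{FK} found that for an efficient
triangulation its normalized partial sums have a limit $\IFKB_\calT$.
Some years later, gauge theory led Dimofte, Gaiotto and Gukov~\cite{DGG} to
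another $q$-series, the 3D-index $I_\calT$. It converges exactly for
1-efficient triangulations, and it yields an invariant of cusped hyperbolic
manifolds~\cite{GHRS}. Garoufalidis and van der Veen showed that the two
series agree.

\begin{theorem}[{\cite[Thm.1.1]{GV}}]
\label{thm.1}
Let $\calT$ be 1-efficient. For every $\gamma\in H_1(\partial M,\BZ)$ the limit
$\IFKB_\calT(\gamma)$ exists, and
\[
\IFKB_\calT(\gamma)(q)=I_\calT(\gamma)(q)\,.
\]
\end{theorem}

Both sides are defined in Section~\ref{sec.review}, where we also fix some
conventions that are left implicit in~\cite{GV}; see Remark~\ref{rem.conv}.

The proof in~\cite{GV}, which is the only earlier one we know, writes both
sides as sums over embedded surfaces. For one side it uses the limit theorem
of~\cite{FK}, which rests on estimates for the alternating sums that define the
$6j$-symbols. For the other it uses the generalized normal surfaces
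of~\cite{GHHR}. It then matches the surfaces by a bijection, and their weights
by the symmetries of the tetrahedron index and two $q$-series identities.

We need none of these results. The simplification comes from never summing a
$6j$-symbol. Each of its terms depends on seven natural numbers, which are the
four triangle and three quad coordinates of normal surface theory. A term of
the expanded state sum is then a monomial times a bounded ratio of
$q$-factorials, and its limit can be read off.

Throughout, $0<|q|<1$ and $p=-q^{1/2}$. We write
$(q)_n=\prod_{i=1}^n(1-q^i)$, with $1/(q)_n=0$ for $n<0$. For integers $a,b,c$
put
\[
w(a,b,c)=(q)_\infty\,\frac{q^{(ab+bc+ca)/2}}{(q)_a(q)_b(q)_c}\,.
\]
Let $Q_\gamma\subset\BZ^{3t}$ be the set of quad vectors with boundary
$\gamma$, and let $\chi$ be the formal Euler characteristic
(Section~\ref{sub.index}). The three coordinates of $y\in\BZ^{3t}$ in a
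tetrahedron $v$ are denoted by $y^v$.

\begin{proposition}
\label{prop.limit}
If $\calT$ is 1-efficient, then $\IFKB_\calT(\gamma)$ exists and is given by the
absolutely convergent series
\be
\label{eq.limit}
\IFKB_\calT(\gamma)=\sum_{y\in Q_\gamma\cap\BN^{3t}}p^{-\chi(y)}\prod_v w(y^v)\,.
\ee
\end{proposition}

The 3D-index is built from the tetrahedron index~\cite{DGG,GHRS}
\[
\ID(m,e)=\sum_{n\in\BZ}(-1)^n\frac{q^{n(n+1)/2-(n+e/2)m}}{(q)_n(q)_{n+e}}\,,
\qquad
\JD(a,b,c)=p^{-c}\ID(c-a,b-c)\,.
\]
Theorem~\ref{thm.1} follows by collecting the terms of~\eqref{eq.limit} with
the next identity. It is \cite[Prop.1.3]{GV}, and we prove it by telescoping.

\begin{proposition}
\label{prop.tet}
For all integers $a,b,c$,
\be
\label{eq.tet}
\JD(a,b,c)=\sum_{n\in\BZ}p^n\,w(a+n,b+n,c+n)\,.
\ee
\end{proposition}

Several ideas below are borrowed. Reading the terms of a $6j$-symbol as systems
of cycles comes from Penrose's chromatic evaluation of spin networks;
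see~\cite{KL}. Averaging over added boundary tori is due to~\cite{FK}, who also
observed the vanishing that we use in Section~\ref{sub.boundary}.
Equation~\eqref{eq.GB} is the combinatorial Gauss--Bonnet formula, as
in~\cite{LT}, and Lemma~\ref{lem.growth} adapts the convergence argument
of~\cite{GHHR}. The recursion~\eqref{eq.rec} for $\ID$ is well known, and $\ID$
is characterized by recursions in~\cite{Ga}. Proving a recursion by telescoping
is the method of~\cite{WZ}.

\section{A review of~\cite{FK} and~\cite{GHHR}}
\label{sec.review}

\subsection{The building blocks}
\label{sub.blocks}

The quantum factorial is $[m]!=q^{-m(m-1)/4}(q)_m/(1-q)^m$. For a tuple $n$ of
natural numbers let $|n|=\sum_i n_i$ and $e_2(n)=\sum_{i<j}n_in_j$, and put
\be
\label{eq.bracket}
\langle n\rangle=(-1)^{|n|}\frac{[\,|n|+1\,]!}{\prod_i[n_i]!}
=\frac{p^{-|n|}\,q^{-e_2(n)/2}}{1-q}\,R(n)\,,
\qquad
R(n)=\frac{(q)_{|n|+1}}{\prod_i(q)_{n_i}}\,.
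\ee
In the normalization of~\cite{GV}, the colored circle, theta graph and
tetrahedral graph $K_4$ have the values
\begin{gather*}
\U(a)=\langle a\rangle\,,\qquad
\Theta(a,b,c)=\Big\langle\frac{-a+b+c}2,\frac{a-b+c}2,\frac{a+b-c}2\Big\rangle\,,\\
\Tet=\sum_{\max T_j\leq k\leq\min S_i}
\langle k-T_1,\dots,k-T_4,\,S_1-k,S_2-k,S_3-k\rangle\,.
\end{gather*}
The three entries in $\Theta$ are the \emph{strand numbers} of $(a,b,c)$, and
the triple is \emph{admissible} if they lie in $\BN=\{0,1,\dots\}$. In $\Tet$,
the number $T_j$ is half the sum of the colors at the $j$th vertex of $K_4$, and
$S_i$ is half the sum of the colors on its $i$th 4-cycle.

\subsection{The FKB invariant}
\label{sub.FKB}

Let $X$ be the spine dual to $\calT$. It has $t$ vertices, $2t$ edges and $t$
faces. The preimage of its 1-skeleton under the collar projection
$\partial M\to X$ is the trivalent graph $G$ dual to the triangulation of
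$\partial M$.

Represent $\gamma$ by any system of disjoint, oriented, essential simple closed
curves in general position. The \emph{augmented spine} $Y$ is $X$ with an
annulus attached along the image of each curve; thus $Y=X$ for the empty
system. Besides the \emph{old} vertices of $X$, it has a \emph{new} vertex
wherever the image of $\gamma$ crosses itself or an edge of $X$. Its faces are
disks, except for the annuli. The \emph{cells} of $Y$ are its vertices, edges
and disk faces.

A \emph{coloring} gives each face $f$ a number $u_f\in\BN$, so that the annuli
have color 1 and the triple at each edge is admissible. At an edge that lies on
$\gamma$, the color on the left of $\gamma$ minus the color on the right is
then $\pm1$. We call this the \emph{jump}. To record the orientation of
$\gamma$, mark one edge on each curve and require the jump there to be $+1$.
Let
\[
\TV^{(N)}(\gamma)=\sum_{\text{colorings with all }u_f\leq N}\;
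\prod_{\text{vertices}}\Tet\;\prod_{\text{edges}}\Theta^{-1}
\prod_{\text{disk faces}}\U\,.
\]
For $s\in\BN^r$, the union of $s_h$ copies of the $h$th boundary torus, for
$h=1,\dots,r$, covers a face of $X$ between the tori $h$ and $h'$ exactly
$s_h+s_{h'}$ times. Let $P_N$ be the set of $s$ for which all these numbers are
at most $N$. Then
\be
\label{eq.FKB}
\IFKB_\calT(\gamma)=\lim_{N\to\infty}\frac{\TV^{(N)}(\gamma)}{\#P_N}\,.
\ee
All our estimates are locally uniform in $q^{1/2}$, so the limit will also hold
coefficientwise.

\subsection{The 3D-index}
\label{sub.index}

Like~\cite{GV}, we use the definition in~\cite{GHHR}; see
also~\cite[Sec.2.1]{CHR}. The vertices of $G$ are the normal triangle types,
and its edges are the normal arc types. So a vector $x\in\BZ^{4t}$ of triangle
coordinates is a 0-cochain on $G$. At each end of an edge of $G$, the
corresponding arc lies on one quad type. For $y\in\BZ^{3t}$ let $\omega_y$ be
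the 1-cochain whose value is the terminal quad coordinate minus the initial
one. Haken's matching equations are $dx+\omega_y=0$.

The $Q$-matching equations say that $\omega_y$ is a cocycle on $\partial M$,
and the boundary of $y$ is the Poincar\'e dual class. Let $\iota_\gamma$ be the
1-cochain that counts crossings with $\gamma$, positively from right to left.
(We orient $\partial M$ to match the sign convention of~\cite{GHHR}.) The quad
vectors with boundary $\gamma$ thus form the set
\[
Q_\gamma=\{y\in\BZ^{3t}\;:\;dx+\omega_y=\iota_\gamma
\text{ for some }x\in\BZ^{4t}\}\,.
\]
It is invariant under the lattice $\BT$ spanned by the vectors $(1,1,1)$ of the
tetrahedra.

The formal Euler characteristic is $\chi(y)=-\alpha\cdot y$, where $\alpha$ is
a generalized angle structure with vanishing peripheral rotational
holonomy~\cite[Appendix]{GHHR}. We measure angles in units of $\pi$. Thus
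$\alpha$ gives a real angle to each corner of each face of $X$. Opposite corners
at a vertex have equal angles, and the angles add up to 1 around each vertex of
$G$ and to 2 in each face. A quad type has the angle of the two corners that it
misses.

The holonomy condition says that essential simple closed curves in $\partial M$
have total turning zero. The graph $G$ cuts $\gamma$ into arcs $\sigma$. Let
$L_\sigma$ be the part of the face on the left of $\sigma$, and let
$\alpha(L_\sigma)$ be the sum of the angles in it. As an edge path in the
triangulation of $\partial M$, the curve turns by $1-\alpha(L_\sigma)$ at
$\sigma$. Hence
\be
\label{eq.turn}
\sum_\sigma\big(1-\alpha(L_\sigma)\big)=0\,.
\ee

The 3D-index is~\cite[Def.8.1]{GHHR}
\be
\label{eq.index}
I_\calT(\gamma)=\sum_{y\in Q_\gamma/\BT}p^{-\chi(y)}\prod_v\JD(y^v)\,.
\ee

\begin{remark}
\label{rem.conv}
(a) For $r=1$ we have $\#P_N=\lfloor N/2\rfloor+1$, so~\eqref{eq.FKB} has the
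normalization $2/N$ of~\cite{GV}. With $r$ cusps one must divide by a quantity
of order $N^r$.

(b) The role of the orientation of $\gamma$ in the state sum is not spelled out
in~\cite{GV}. Dropping our condition at the marked edges amounts to summing over
all orientations $\gamma'$ of the curves. By Theorem~\ref{thm.1}, the limit of
that unoriented state sum is $\sum_{\gamma'}I_\calT(\gamma')$.

(c) Let $\BE$ be the lattice of edge solutions. In~\cite{GV} it is assumed that
$Q_0=\BE+\BT$, as holds for link complements in $S^3$. In general,
\cite{GHHR} splits~\eqref{eq.index} into parts $I^a_\calT(\gamma)$, one for
each coset of $\BE+\BT$, labelled by $a\in H_2(M,\partial M;\BZ/2)$. A coloring
determines a class in $\BZ^{3t}/\BT$ through the numbers $S_i$ at the old
vertices, and our proof matches the two sides class by class. So it also
identifies each $I^a_\calT(\gamma)$ with the corresponding part
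of~\eqref{eq.FKB}.
\end{remark}

\section{Proofs}
\label{sec.proofs}

\subsection{The state sum in normal coordinates}
\label{sub.states}

A \emph{state} $\Ss$ is a coloring together with a choice of one term of $\Tet$
at each vertex. It gives each cell $c$ a tuple $n_c$, of length 7, 3 or 1, and
it contributes
\[
W(\Ss)=\prod_c\langle n_c\rangle^{(-1)^{\dim c}}
\]
to the state sum. The link of a vertex $v$ is a graph $K_4$ whose edges are the
six corners at $v$. It has seven cycles: four triangles and three quads. Give
the triangle that misses the $j$th vertex the multiplicity $x^v_j=k-T_j$, and
the $i$th quad the multiplicity $y^v_i=S_i-k$. The twelve strand numbers at $v$
are $S_i-T_j=x^v_j+y^v_i$, and the color of a corner is the total multiplicity
of the cycles through it.

We write $(x,y)\in\BN^{7t}$ for the multiplicities at the old vertices. When
$Y=X$, the states are exactly the solutions $(x,y)\in\BN^{7t}$ of Haken's
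equations.

\begin{lemma}
\label{lem.weight}
We have $W(\Ss)=p^{-\chi(\Ss)}q^{\delta(\Ss)/2}R(\Ss)$, where
\[
\chi(\Ss)=\sum_c(-1)^{\dim c}|n_c|\,,\qquad
\delta(\Ss)=\sum_v e_2(y^v)\,,\qquad
R(\Ss)=\prod_cR(n_c)^{(-1)^{\dim c}}\,.
\]
\end{lemma}

\begin{proof}
Substitute~\eqref{eq.bracket}. The factors $1-q$ cancel because
$\chi(Y)=\chi(M)=0$. The tuples of the four edges $c$ at a vertex $v$ have
entries $x^v_j+y^v_i$, and expanding gives
\[
\tfrac12\sum_{c\text{ at }v}e_2(n_c)=e_2(x^v)+|x^v||y^v|+2e_2(y^v)
=e_2(n_v)+e_2(y^v)\,.
\]
Now sum over $v$, noting that each edge has two ends.
\end{proof}

Extend $\alpha$ to the new vertices so that opposite corners have equal angles
and each triangle has angle sum 1. For a face $f$ of $Y$ let $\kappa(f)$ be
$\chi(f)$ minus half the sum of its angles. A cycle of length $\ell$ and angle
sum $\theta$ contributes $1-\ell/2+\theta/2$ to
$\chi(\Ss)-\sum_f\kappa(f)u_f$. This is zero for a triangle, and minus the angle
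of the missed corners for a quad. Therefore
\be
\label{eq.GB}
\chi(\Ss)=\sum_f\kappa(f)u_f-\sum_v\alpha^v\cdot y^v\,.
\ee
When $Y=X$ all $\kappa(f)$ vanish, and so $\chi(\Ss)=\chi(y)$.

\subsection{Stabilization of the state sum}
\label{sub.stab}

The next lemma is our only use of 1-efficiency. We write $\delta(y)$ for the sum
of $e_2(y^v)$ over the old vertices.

\begin{lemma}
\label{lem.growth}
If $\Lambda$ is a coset of $Q_0$ in $\BZ^{3t}$, then
$\sum_{y\in\Lambda\cap\BN^{3t}}|p|^{\delta(y)-\chi(y)}<\infty$.
\end{lemma}

\begin{proof}
A nonzero $z\in Q_0\cap\BN^{3t}$ with $\delta(z)=0$ has at most one quad type in
each tetrahedron. It is therefore the quad vector of a closed embedded normal
surface with no vertex-linking component, and so $\chi(z)<0$. The vectors
$z\geq0$ in the real span of $Q_0$ with $\delta(z)=0$ form finitely many rational
cones. Hence $\chi(z)<0$ for all such $z\neq0$.

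It suffices to find $\varepsilon>0$ with $\delta(y)-\chi(y)\geq\varepsilon|y|$
for all but finitely many $y\in\Lambda\cap\BN^{3t}$. If there is none, some
sequence has $|y|\to\infty$ and $\delta(y)-\chi(y)\leq o(|y|)$. A limit point
$z$ of $y/|y|$ is a nonzero nonnegative vector in the real span of $Q_0$. Since
$\delta$ is quadratic and $\delta(y)\geq0$, we get $\delta(z)=0$ and
$\chi(z)\geq0$, a contradiction.
\end{proof}

Adding $s_h$ copies of the $h$th boundary torus to a state $\Ss$, for each $h$,
gives a state $\Ss+s$. This raises $x$ by $s_h$ on that torus, and changes
neither $y$ nor the jumps. The \emph{family} of $\Ss$ consists of all states of
the form $\Ss+s$ with $s\in\BZ^r$.

\begin{lemma}
\label{lem.average}
Suppose that on each family $\calF$ we have $|W|\leq B_\calF$, and
$W(\Ss+s)\to W_\calF$ as $\min s\to\infty$. If $\sum_\calF B_\calF<\infty$, then
$\IFKB_\calT(\gamma)=\sum_\calF W_\calF$.
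\end{lemma}

\begin{proof}
Fix $\Ss\in\calF$ and consider the set of $s$ for which $\Ss+s$ is a state with
colors at most $N$. One triangle coordinate on each torus determines $s$, so
this set has at most $(N+1)^r\leq2^r\#P_N$ points. It differs from $P_N$ in
$O(N^{r-1})$ points, and for fixed $K$ only $O(N^{r-1})$ of its points have
$\min s<K$. So the contribution of $\calF$ to the ratio in~\eqref{eq.FKB} is
bounded by $2^rB_\calF$ and tends to $W_\calF$. Apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.limit} when $Y=X$]
The families correspond to the vectors $y\in Q_0\cap\BN^{3t}$. The factor
$R(\Ss)$ is a product of a fixed number of terms $(q)_m^{\pm1}$, so it is
bounded. Lemmas~\ref{lem.weight} and~\ref{lem.growth} thus provide summable
bounds $B_\calF$. If $m\geq1$ entries of a tuple $n$ tend to infinity and the
others are fixed, then
\be
\label{eq.Rlim}
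R(n)\longrightarrow(q)_\infty^{1-m}\prod_{n_i\text{ fixed}}(q)_{n_i}^{-1}\,.
\ee
As $\min s\to\infty$, we have $m=4$ at the $t$ vertices, $m=3$ at the $2t$ edges
and $m=1$ at the faces. The fixed entries are the quad coordinates. Hence
$R(\Ss+s)\to(q)_\infty^{t}\prod_{v,i}(q)_{y^v_i}^{-1}$, which gives
$W_\calF=p^{-\chi(y)}\prod_vw(y^v)$. Lemma~\ref{lem.average} completes the
proof.
\end{proof}

\subsection{Boundary curves}
\label{sub.boundary}

The same argument works for any $\gamma$, once we check that the new cells
contribute nothing. Let $\tau$ denote the list of jumps of a state; it takes
finitely many values. Call a state \emph{positive} if all its jumps are $+1$.

\begin{proof}[Proof of Proposition~\ref{prop.limit} in general]
\emph{New vertices.} At a new vertex, the four quadrants of the crossing form a
quad, which we call \emph{flat}. Its multiplicity in $\Ss+s$ tends to infinity
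with $\min s$. One or both of the other two corners lie in an annulus. The four
cycles through such a corner have total multiplicity 1. So some $x^v_j$ and some
$y^v_i$ vanish, and $\Tet$ has only one term.

If the cycle that occurs there is a triangle, the jump is the same before and
after the vertex. If it is a quad, the jump changes sign, and $e_2(y^v)$ is the
multiplicity of the flat quad. Because of the marked edges, a state that is not
positive has a change of sign, and then $\delta(\Ss+s)\to\infty$.

\emph{Families.} A state is determined by $x$, $y$ and $\tau$. The jumps
prescribe how the strand numbers change along each edge of $X$, so $\tau$
determines $dx+\omega_y$. Thus, for fixed $\tau$, the vector $y$ lies in one
coset of $Q_0$ and determines the family.

For a positive state, the coloring of a face $F$ of $X$ has the form
\be
\label{eq.color}
u=\text{constant}+\sum_{\sigma\subset F}\mathbf 1_{L_\sigma}\,.
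\ee
A crossing of $\gamma$ with an edge of $G$ then changes only the strand number
of that edge, and $dx+\omega_y=\iota_\gamma$. Conversely, given
$y\in Q_\gamma\cap\BN^{3t}$, solve this equation with $x$ large. By the
equation, the colors at consecutive corners of $F$ differ by the signed number
of ends of arcs between them. So they extend to a coloring~\eqref{eq.color},
which is admissible because $x$ is large. Hence the positive families correspond
to the vectors $y\in Q_\gamma\cap\BN^{3t}$.

\emph{Euler characteristic.} At a new vertex give the quadrants the angle
$\frac12$ and the other two corners the angle 0. Then the annuli have
$\kappa=0$, and the flat quad has angle 0. Cutting a disk along an arc creates
one more disk and four angles $\frac12$, so it preserves the total $\kappa$.
Therefore
\[
\sum_{f\subset F}\kappa(f)=0\,,\qquad
\sum_{f\subset L_\sigma}\kappa(f)=\tfrac12\big(1-\alpha(L_\sigma)\big)\,.
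\]
The list $\tau$ determines the colors on $F$ up to a constant, and also the
number of non-flat quads at each new vertex. By~\eqref{eq.GB}, the difference
$\chi(\Ss)-\chi(y)$ depends only on $\tau$. For positive states it is zero,
by~\eqref{eq.color} and~\eqref{eq.turn}.

\emph{The limit.} It follows that $W(\Ss)=O(|p|^{\delta(y)-\chi(y)})$ for all
states. Lemma~\ref{lem.growth}, applied once for each $\tau$, gives summable
bounds $B_\calF$. If $\calF$ is not positive, then $W_\calF=0$ because
$\delta(\Ss+s)\to\infty$.

For a positive family we list the limiting tuples, omitting zero entries. A new
vertex on an edge of $X$ has the tuple $(\infty,\infty,\infty,1)$, and accounts
for two extra edges, with tuples $(\infty,\infty,\infty)$ and $(\infty,1)$. A
self-crossing has the tuple $(\infty,1,1)$, and accounts for two extra edges,
both with tuple $(\infty,1)$. In each case the limits~\eqref{eq.Rlim} cancel.
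Each disk face contributes 1. So $W_\calF=p^{-\chi(y)}\prod_vw(y^v)$ as before,
with the product over the old vertices, and Lemma~\ref{lem.average}
gives~\eqref{eq.limit}.
\end{proof}

\subsection{The tetrahedron index by telescoping}
\label{sub.tet}

\begin{proof}[Proof of Proposition~\ref{prop.tet}]
Adding $(1,1,1)$ to $(a,b,c)$ divides both sides of~\eqref{eq.tet} by $p$, so we
may take $c=0$. After division by $q^{ab/2}$, the two sides become
\[
\phi(a,b)=\sum_n\frac{(-1)^nq^{n(n+1)/2+na}}{(q)_n(q)_{n+b}}
\qquad\text{and}\qquad
\psi(a,b)=\sum_n\psi_n(a,b)\,,
\]
where
\[
\psi_n(a,b)=(q)_\infty
\frac{(-1)^nq^{n(3n+1)/2+n(a+b)}}{(q)_n(q)_{n+a}(q)_{n+b}}\,.
\]
We claim that both satisfy, for all integers $a$ and $b$,
\be
\label{eq.rec}
g(a-1,b-1)-g(a,b-1)+q^ag(a,b)=0\,.
\ee
For $\phi$, subtract the first two series, cancel $1-q^n$ against $(q)_n$, and
shift $n$ by one. For $\psi$, sum over $n$ the identity
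\[
\psi_n(a-1,b-1)-\psi_n(a,b-1)+q^a\psi_n(a,b)
=q^{a+b}\big(q^n\psi_n(a,b)-q^{n-1}\psi_{n-1}(a,b)\big)\,.
\]
To check it, put $A=q^{n+a}$, $B=q^{n+b}$ and $C=q^n$, and take out the common
factor $C^{-2}\psi_n(a,b)$. What remains is
\[
(1-A)(1-B)-C(1-B)+AC=ABC+(1-A)(1-B)(1-C)\,.
\]

For $m\geq0$ and any $b$, both $\phi(m,b)$ and $\psi(m,b)$ are congruent to
$1/(q)_b$ modulo $q^m\BZ[[q]]$. Indeed, a nonzero term with $n\geq1$ has
$n+b\geq0$ and is thus divisible by $q^m$, while $(q)_\infty/(q)_m\equiv1$.
Descending with~\eqref{eq.rec}, we get $\phi(a,b)\equiv\psi(a,b)$ modulo $q^m$
for $0\leq a\leq m$ and all $b$. Letting $m\to\infty$ gives $\phi=\psi$ for
$a\geq0$, and~\eqref{eq.rec} extends this to $a<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}
\label{sub.thm1}

Since $w$ vanishes outside $\BN^3$, the series~\eqref{eq.limit} may be taken over
all of $Q_\gamma$. It converges absolutely, so we may sum it one coset of $\BT$
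at a time. Adding $(1,1,1)$ in one tetrahedron lowers $\chi$ by 1. By
Proposition~\ref{prop.tet}, the coset of $y$ therefore contributes
\[
p^{-\chi(y)}\prod_v\sum_{n\in\BZ}p^n\,w\big(y^v+(n,n,n)\big)
=p^{-\chi(y)}\prod_v\JD(y^v)\,.
\]
This is its term in the definition~\eqref{eq.index} of $I_\calT(\gamma)$.
\qed

\end{document}
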